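\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\KP}{\operatorname{KP}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\title{Key polynomials over valued division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

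MacLane used key polynomials to build the extensions to $K[x]$ of a discrete valuation of a field $K$ \cite{ML}, and Vaqui\'e did the same for valuations of any rank \cite{Vaq}. Nart determined the graded algebra and the key polynomials of an arbitrary valuation on $K[x]$ \cite{N1}; see also \cite{N2}. The piece $\Delta$ of grade zero is either an algebraic extension of the residue field $k$ of $K$, or a polynomial ring over a finite extension of $k$. The equivalence classes of key polynomials, when there are any, correspond to the maximal ideals of $\Delta$. These results contain the ruled residue theorem of Nagata and Ohm \cite{Nag,Ohm}.

Much less is known for Ore's skew polynomial rings $R=D[x;\sigma,\delta]$ over a division ring $D$ \cite{Ore}, which include the rings of differential operators, of difference operators and of additive polynomials. Here there are two kinds of valuations. \emph{Invariant} valuation rings come from valuations with values in an ordered group. \emph{Total} valuation rings are only required to contain $q$ or $q^{-1}$ for every $q\neq0$, and in general they have no value group. Already the Gauss extension for additive polynomials is not invariant.

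Granja, Mart\'inez and Rodr\'iguez adapted MacLane's method to real valuations on $R$ and showed that these form a tree \cite{GMR1,GMR2}. Real valuation theory on the Weyl algebra and related rings is studied in \cite{MZ,Vuk}, and prime divisors of noncommutative surfaces in \cite{Art}. Total valuation rings of Gauss type are constructed in \cite{BT,BS}; see also \cite{MVO}. To our knowledge, the graded ring and the residue ring of an arbitrary valuation, of either kind, have not been determined.

This paper removes commutativity from Nart's theorem. Let $B$ be any total valuation ring of the quotient division ring of $R$. There is no restriction on $D$, on the endomorphism $\sigma$, on $\delta$, on the characteristic or on the rank. Let $k\subset\Delta$ be the images of $D\cap B$ and $R\cap B$ in the residue division ring $k_B$. We prove that $\kappa=\Delta^*\cup\{0\}$ is a division ring, locally finite over $k$, and that
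$$
\Delta=\kappa,\qquad\mbox{or}\qquad \Delta=\kappa[\xi;\tau,\partial]\ \mbox{ with }\ [\kappa:k]<\infty
$$
(Theorems \ref{Delta} and \ref{locfin}). If $\sigma$ is onto, then $k_B$ is $\kappa$ or $\kappa(\xi;\tau,\partial)$, respectively. This is a noncommutative ruled residue theorem (Theorem \ref{ruled}). If $B$ has key polynomials, the residual ideal gives a bijection
$$
\KP(B)/\!\sim\ \longrightarrow\ \Max(\Delta)
$$
onto the set of maximal left ideals of $\Delta$ (Theorem \ref{Max}). All this rests on a description of the whole graded ring (Theorem \ref{structure}). For an invariant valuation, it says that the graded ring is a graded division ring, or a skew polynomial ring over one (Theorem \ref{invariant}).

The proofs in \cite{N1} start from the fact that the elements algebraic over the graded algebra of $K$ form a ring, which is not available to us. We show instead, by a descent on degrees, that \emph{a sum of two homogeneous units of the same grade is a unit or zero}. The algebraicity of units is then a consequence. We use throughout that $k_B$ has no zero divisors, so the more general valuation rings of Dubrovin are not covered.

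In section 1 we attach a graded ring to a total valuation ring. Section 2 treats division and key polynomials, and section 3 contains the theorem on units and the structure of the graded ring. Sections 4 and 5 describe $\Delta$, $k_B$ and the set of key polynomials.

In section 6 we extend to all invariant valuations Nart's criteria for the absence of key polynomials, and we show by an example that invariance is needed there. Section 7 gives two applications. One of them solves the isomorphism problem for skew function fields over non-ruled fields.

\section{Graded ring of a total valuation ring}

Modules, dimensions and quotient rings are taken on the left, unless we say otherwise.

\subsection{Valuation rings of a division ring}

From now on, a \emph{valuation ring} of a division ring $Q$ is a total one: a subring $B$ containing $q$ or $q^{-1}$ for each $q\in Q^*$. Its non-units form an ideal $J$, and $k_B=B/J$ is a division ring. We call $B$ \emph{invariant} if $qBq^{-1}=B$ for all $q\in Q^*$.

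We need the following form of the Gauss construction of \cite{BT}.

\begin{lemma}\label{gauss}
Let $V$ be a valuation ring of a division ring $E$, with maximal ideal $\m$. Let $A\supset E$ be a left Ore domain with an $E$-basis $Z$ containing $1$. Suppose that $A_0=\bigoplus_{z\in Z}Vz$ is a subring, that $P=\bigoplus_{z\in Z}\m z$ is an ideal of $A_0$, and that $A_0/P$ is a domain.

Then $S=A_0\setminus P$ is a left Ore set of $A_0$, and $S^{-1}A_0$ is a valuation ring of $\Frac(A)$ with residue ring $\Frac(A_0/P)$. This ring and its maximal ideal meet $A$ in $A_0$ and $P$.
\end{lemma}

\begin{proof}
Given $f,g\in A$, not both zero, choose among their coefficients one, $c$, with $cV$ largest. Then $c^{-1}f$, $c^{-1}g$ lie in $A_0$ and one of them lies in $S$. Call such a pair normalized.

For $f\in A_0$ and $g\in S$, choose a normalized pair with $g'f=f'g$. If $g'\in P$, then $f'g\in S\cap P$, which is absurd. So $S$ is a left Ore set. Normalizing a non-zero fraction $g^{-1}f$ shows that it or its inverse lies in $S^{-1}A_0$. Reduction modulo $P$ extends to a surjection $S^{-1}A_0\to\Frac(A_0/P)$, whose kernel must be the maximal ideal. Finally, any $f\in A\setminus A_0$ is of the form $cf_0$ with $f_0\in S$ and $c^{-1}\in\m$, so that $f\notin S^{-1}A_0$.
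\end{proof}

For example, let $(K,v)$ be a non-trivially valued field of characteristic $p$, let $\sigma$ be the Frobenius map, and take $A=K[x;\sigma]$, $Z=\{1,x,x^2,\dots\}$. The resulting valuation ring contains $x$, but not $a^{-1}xa=a^{p-1}x$ when $v(a)<0$. Thus it is not invariant.

\subsection{Initial terms}

Let $B$ be a valuation ring of $Q$. As in \cite{Mat}, the value group is replaced by the set
$$
W=\{qB\mid q\in Q^*\},
$$
totally ordered by reverse inclusion. The group $Q^*$ acts on $W$ by left multiplication, preserving the order. With the convention $0w=\infty$, we have $(f+g)w\ge\min\{fw,gw\}$ for all $f,g\in Q$ and $w\in W$.

For a subring $A\subset Q$, put
$$
\gr(A)(w',w)=\frac{\{f\in A\mid fw\ge w'\}}{\{f\in A\mid fw>w'\}},\qquad
\gr(A)=\bigoplus_{w,w'\in W}\gr(A)(w',w).
$$
The elements of $\gr(A)(w',w)$ are called \emph{homogeneous}, with \emph{source} $w$ and \emph{target} $w'$. Multiplication in $A$ induces products
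$$
\gr(A)(w'',w')\times\gr(A)(w',w)\longrightarrow\gr(A)(w'',w),
$$
and all other products are declared to be zero. So $\gr(A)$ is a ring, in general without identity. The class $1_w$ of $1$ in $\gr(A)(w,w)$ is an idempotent. Whenever we add or multiply individual homogeneous elements, their sources and targets are understood to match.

The \emph{initial term} $\ini_w(f)$ of $f\neq0$ is its class in $\gr(A)(fw,w)$. The initial terms are exactly the non-zero homogeneous elements, and
$$
\ini_w(gf)=\ini_{fw}(g)\ini_w(f).
$$
Hence a product of non-zero homogeneous elements is non-zero. If $f=\sum f_i$ with $f_i\neq0$, and $w'=\min_i f_iw$, then
\begin{equation}\label{sum}
\ini_w(f)=\sum\nolimits_{f_iw=w'}\ini_w(f_i),\quad\mbox{provided this sum is not zero.}
\end{equation}
We write $f\sim_w g$ if $\ini_w(f)=\ini_w(g)$, that is, if $(f-g)w>gw$.

An element $u\in\gr(A)(w',w)$ is a \emph{unit} if $u'u=1_w$ for some $u'\in\gr(A)(w,w')$. Then $(uu'-1_{w'})u=0$, so that $uu'=1_{w'}$ too. In $\gr(Q)$ all initial terms are units, and $\gr(Q)(B,B)=k_B$.

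\subsection{Skew polynomial rings. General setting}

Fix a division ring $D$, an endomorphism $\sigma$ of $D$ and a $\sigma$-derivation $\delta$. Let
$$
R=D[x;\sigma,\delta]=\bigoplus\nolimits_{i\ge0}Dx^i,\qquad xa=\sigma(a)x+\delta(a).
$$
Degrees add in products, and for $g\neq0$ every $f\in R$ can be written as $f=qg+r$ with $\deg r<\deg g$. The ring $R$ is a left Ore domain, and it is right Ore if $\sigma$ is onto \cite{Ore}.

Fix also a valuation ring $B$ of $Q=\Frac(R)=D(x;\sigma,\delta)$, and put
$$
\G=\gr(R)\subset\gr(Q),\qquad \M_w=\G1_w.
$$
Because of the idempotents $1_{w'}$, every submodule of $\M_w$ is spanned by its homogeneous elements. The word \emph{unit} will refer to $\G$. We write $w\simeq w'$ if $\G(w',w)$ contains a unit.

Replacing the base point $B\in W$ by $qB$ amounts to replacing $B$ by $qBq^{-1}$. So $\G$ deals with all conjugates of $B$ at once.

\section{Division and key polynomials}

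For a non-zero homogeneous $\alpha\in\M_w$ we define
$$
\deg\alpha=\min\{\deg f\mid f\in R,\ \ini_w(f)=\alpha\},
$$
and we put $\deg0=-\infty$. Clearly,
$$
\deg(\alpha\beta)\le\deg\alpha+\deg\beta,\qquad \deg(\alpha\pm\beta)\le\max\{\deg\alpha,\deg\beta\}.
$$
Elements of degree $0$ are units. We denote by $\F_w(N)$ the additive span of the homogeneous elements of $\M_w$ of degree less than $N$.

\begin{definition}
A non-zero $g\in R$ is \emph{$w$-minimal} if $\G\ini_w(g)$ has no non-zero homogeneous element of degree less than $\deg g$. In this case we also call $\ini_w(g)$ \emph{minimal}.
\end{definition}

Division with remainder passes to $\G$. In the commutative case this is familiar; compare \cite[Ch.~2]{FJ} and \cite[Prop.~2.3]{N1}.

\begin{proposition}\label{division}
Let $I\neq0$ be a submodule of $\M_w$, and let $\gamma\in I$ be a non-zero homogeneous element of least degree $N$.
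\begin{enumerate}
\item Every homogeneous $\alpha\in\M_w$ is uniquely of the form $\alpha=\theta\gamma+\rho$ with $\deg\rho<N$. Moreover, $\deg\theta\le\deg\alpha-N$.
\item $I=\G\gamma$. Thus $\gamma$ is minimal and $\M_w=I\oplus\F_w(N)$.
\item $\deg(\theta\gamma)=\deg\theta+N$ for all homogeneous $\theta$.
\item Every homogeneous generator $\alpha$ of $I$ is of the form $u\gamma$, where $u$ is a unit and $\deg u\le\deg\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $I\cap\F_w(N)=0$, which gives the uniqueness in (1). Lift $\alpha\neq0$ and $\gamma$ to polynomials $f$ and $g$ of degrees $\deg\alpha$ and $N$, and write $f=qg+r$ with $\deg r<N$. Let $w'=\min\{qgw,rw\}$. The classes of $qg$ and $r$ in $\G(w',w)$ are of the form $\theta\gamma$ and $\rho$, with $\deg\theta\le\deg\alpha-N$ and $\deg\rho<N$. They are not both zero, so their sum is not zero. By (\ref{sum}), this sum is $\alpha$.

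If $\alpha\in I$, then $\rho=0$, which gives (2). Applying (1) to $\alpha=\theta\gamma$ gives (3). In (4), we have $\alpha=u\gamma$ and $\gamma=u'\alpha$, so $u$ is a unit. The bound on its degree follows from (3).
\end{proof}

\begin{definition}
A \emph{key polynomial} for $w$ is a monic $w$-minimal polynomial $\chi$ such that $\G\ini_w(\chi)$ is a maximal submodule of $\M_w$. We write $\KP(w)$ for the set of these polynomials.
\end{definition}

Let $R=K[x]$ be commutative. Then $\M_w$ is a copy of the usual graded algebra, and its submodules are the homogeneous ideals. These are all principal, so a non-zero one is maximal among the proper homogeneous ideals exactly when it is prime. Thus we recover the definition of \cite{ML,N1}.

\begin{lemma}\label{classes}
The map $\chi\mapsto\G\ini_w(\chi)$ is a bijection from $\KP(w)/\!\sim_w$ onto the set of non-zero maximal submodules of $\M_w$.
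\end{lemma}

\begin{proof}
By Proposition \ref{division}, such a submodule $I$ is generated by the initial term of a $w$-minimal polynomial. Left multiplication by a constant makes this polynomial monic.

Two monic $w$-minimal polynomials $\chi,\chi'$ giving $I$ have the same degree, so $r=\chi'-\chi$ has smaller degree. If $rw\le\chi w$, then $\ini_w(r)$ is the difference of the classes of $\chi'$ and $\chi$ in $\G(rw,w)$, and so it lies in $I$. This contradicts minimality. Hence $\chi\sim_w\chi'$.
\end{proof}

\section{Units and key polynomials of minimal degree}

\subsection{Sums of units}

The next proposition is the main step of the paper.

\begin{proposition}\label{stable}
Let $\pi\in\M_w$ be minimal of degree $N$, and let $\F=\F_w(N)$. Then $u\F\subset\F$ for every unit $u$ of $\G$.
\end{proposition}

\begin{proof}
First, $u\F\subset\F$ implies $u^{-1}\F\subset\F$. Indeed, let $\rho\in\F$ be homogeneous and write $u^{-1}\rho=\theta\pi+\rho'$ with $\rho'\in\F$. Then $\rho=u\theta\pi+u\rho'$ and $u\rho'\in\F$. By uniqueness of division, $\theta=0$.

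Now suppose the statement is false, and let $u$ be a counterexample of least degree. There is a homogeneous $\beta\in\F$ with
$$
u\beta=\theta\pi+\rho,\qquad \theta\neq0,\quad\rho\in\F.
$$
By Proposition \ref{division}(1), $\deg\theta\le\deg u+\deg\beta-N<\deg u$. By Proposition \ref{division}(4), applied to $\G\theta$, we have $\theta=u_1\gamma$, where $\gamma$ is minimal and $u_1$ is a unit with $\deg u_1<\deg u$. So $u_1$ is not a counterexample, and $\rho_1=u_1^{-1}\rho$ lies in $\F$.

Put $\eta=u^{-1}u_1$. Then
$$
\eta\gamma\pi=\beta-\eta\rho_1.
$$
By Proposition \ref{division}(3), used twice, the left side has degree $\deg\eta+\deg\gamma+N$. The right side has degree less than $\deg\eta+N$. This is a contradiction.
\end{proof}

Let $n(w)\ge1$ be the least degree of a non-zero homogeneous non-unit in $\M_w$. We put $n(w)=\infty$ if there is none.

\begin{theorem}\label{units}
A non-zero homogeneous element of $\M_w$ is a unit if and only if its degree is less than $n(w)$. In particular, a sum of two units with the same source and target is a unit or zero.
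\end{theorem}

\begin{proof}
We may assume $n(w)<\infty$. A non-unit $\pi$ of degree $n(w)$ is minimal, because $\G\pi$ contains no unit. Since $1_w\in\F_w(n(w))$, Proposition \ref{stable} shows that every unit $u=u1_w$ lies in $\F_w(n(w))$. The converse holds by definition.
\end{proof}

Thus the units span a subring $\U\subset\G$, all of whose non-zero homogeneous elements are units. Each $\U1_w$ is a simple $\U$-module.

\subsection{Structure of the graded ring}

For each $w$ with $n(w)<\infty$, choose a monic $\phi_w\in R$ of degree $n(w)$ such that $\pi_w=\ini_w(\phi_w)$ is not a unit. Then $\phi_w$ is $w$-minimal and
\begin{equation}\label{split}
\M_w=\U1_w\oplus\G\pi_w.
\end{equation}
Hence $\G\pi_w$ is maximal, and $\phi_w$ is a key polynomial of minimal degree. In particular, $\KP(w)\neq\emptyset$ if and only if $n(w)<\infty$.

Given $w$, put $w_0=w$, $\Pi_0=1_w$, $N_0=0$, and
$$
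w_{i+1}=\phi_{w_i}w_i,\qquad \Pi_{i+1}=\pi_{w_i}\Pi_i,\qquad N_{i+1}=N_i+n(w_i).
$$
If $n(w_i)=\infty$, the sequences $(w_i)$, $(\Pi_i)$ stop at the index $i$, and $N_{i+1}=\infty$. The elements $\Pi_i\in\G(w_i,w)$ take the place of the powers of a key polynomial.

\begin{theorem}\label{structure}
For every $w\in W$ we have $\M_w=\bigoplus_i\U\,\Pi_i$. For a homogeneous element $\alpha=\sum_{i\le s}c_i\Pi_i$ with $c_i\in\U$ and $c_s\neq0$, write $s(\alpha)=s$. Then:
\begin{enumerate}
\item The minimal generators of $\G\alpha$ have degree $N_{s(\alpha)}$.
\item $s(\alpha\beta)=s(\alpha)+s(\beta)$ for non-zero homogeneous $\alpha,\beta$.
\item If $u\in\G(w',w)$ is a unit, then $n(w')=n(w)$. If this number is finite, then
$$
\pi_{w'}\,u=u'\,\pi_w+c,
$$
where $u'$ is a unit and $c$ is a unit or zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Division by $\pi_w$ leaves a remainder in $\U$ and a quotient in $\M_{w_1}$ of smaller degree. So expansions exist, by induction on the degree. For a unit $c$ with source $w_i$, Proposition \ref{division}(3) and Theorem \ref{units} give
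$$
N_i\le\deg(c\,\Pi_i)=\deg c+N_i<N_{i+1}.
$$
Hence the non-zero terms of an expansion have different degrees. It follows that the sum is direct and that $\deg\alpha=\deg c_s+N_s$.

(1) The homogeneous generators of $\G\alpha$ are the elements $u\alpha$ with $u$ a unit. Their degrees are $\deg(uc_s)+N_s$, and the least value $N_s$ is attained for $u=c_s^{-1}$.

(2) By (1) and Proposition \ref{division}(2), $\M_w=\G\alpha\oplus\bigoplus_{i<s}\U\,\Pi_i$. So $s(\alpha)$ is the length of $\M_w/\G\alpha$ as a $\U$-module. If $\beta$ has target $w$, right multiplication by $\beta$ identifies this module with $\G\beta/\G\alpha\beta$. Now use the additivity of length.

(3) By symmetry, the equality $n(w')=n(w)$ follows once we show $n(w')\le n(w)$ for $n(w)$ finite. Let $u=\ini_w(g)$. Since $R/R\phi_w$ has dimension $n(w)$ over $D$, the classes of $x^ig$, $0\le i\le n(w)$, are dependent. So $fg=h\phi_w$ for some non-zero $f,h$ with $\deg f\le n(w)$. Then $\ini_{w'}(f)\,u\in\G\pi_w$, so that $\ini_{w'}(f)$ is not a unit. Thus $n(w')\le n(w)$. Finally, $s(\pi_{w'}u)=1$ by (2), and this is the stated relation.
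\end{proof}

\section{Structure of $\Delta$ and of the residue ring}\label{secDelta}

In this section and the next we take $w=B$, and we drop it from the notation $n$, $\phi$, $\pi$, $\ini$, $\sim$. Let $k$ be the residue ring of $V=B\cap D$, and put
$$
\Delta=\G(B,B)=(R\cap B)/(R\cap J),\qquad \kappa=\Delta^*\cup\{0\}=\Delta\cap\U.
$$
By Theorem \ref{units}, $\kappa$ is a division ring. We have $k\subset\kappa\subset\Delta\subset k_B$.

A non-trivial linear relation over $D$ can be scaled on the left so that its coefficients lie in $V$ and one of them is $1$. Therefore,
\begin{equation}\label{dim}
\dim_k\{\zeta\in\Delta\mid\deg\zeta<m\}\le m\qquad\mbox{for all }m\ge1.
\end{equation}
In particular, $[\kappa:k]\le n$.

\subsection{The ring $\Delta$}

Let $e$ be the least $i>0$ such that $w_i$ is defined and $w_i\simeq B$. We put $e=\infty$ if there is no such $i$.

\begin{theorem}\label{Delta}
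If $e=\infty$, then $\Delta=\kappa$. If $e<\infty$, choose a unit $u\in\G(B,w_e)$ and put $\xi=u\,\Pi_e$. Then $[\kappa:k]\le n<\infty$ and
$$
\Delta=\kappa[\xi;\tau,\partial],
$$
for an endomorphism $\tau$ of $\kappa$ and a $\tau$-derivation $\partial$.
\end{theorem}

\begin{proof}
In the expansion of an element of $\Delta$, a non-zero coefficient $c_i$ is a unit in $\G(B,w_i)$. This settles the case $e=\infty$.

Let $e<\infty$. By Theorem \ref{structure}(3) and induction, the sequence $(w_i)$ is infinite, and
\begin{equation}\label{periodic}
w_{i+e}\simeq w_i,\qquad n(w_{i+e})=n(w_i),\qquad\mbox{for all }i\ge0.
\end{equation}
So $w_i\simeq B$ if and only if $e$ divides $i$. Hence a non-zero $\alpha\in\Delta$ has $s(\alpha)=je=s(\xi^j)$ for some $j$. Let $c$, $c'$ be the coefficients of $\Pi_{je}$ in $\alpha$ and $\xi^j$. Then $cc'^{-1}\in\kappa$, and $\alpha-cc'^{-1}\xi^j$ is zero or has a smaller value of $s$. It follows that the powers of $\xi$ are a $\kappa$-basis of $\Delta$.

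For $a\in\kappa^*$ we have $s(\xi a)=e$, so that $\xi a=\tau(a)\xi+\partial(a)$ with $\tau(a),\partial(a)\in\kappa$. The ring axioms force $\tau$ to be an endomorphism and $\partial$ to be a $\tau$-derivation.
\end{proof}

\subsection{Algebraicity of units}

When there are no key polynomials, the bound $[\kappa:k]\le n$ says nothing. To cover this case we apply Theorem \ref{units} after an extension of scalars. The idea of detecting algebraicity by inverting $1-\zeta T$ is a classical one, in the spirit of \cite{Ami}. We use non-commuting variables in order to treat several elements together.

\begin{theorem}\label{locfin}
The ring $\kappa$ is the union of an increasing sequence of division subrings of finite dimension over $k$. It consists exactly of the elements of $\Delta$ which are left algebraic over $k$.
\end{theorem}

\begin{proof}
The second assertion follows from the first and Theorem \ref{Delta}.

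Fix $m\ge1$ and let $E=\{\zeta\in\kappa\mid\deg\zeta<m\}$. This is a $k$-bimodule containing $1$. By (\ref{dim}), it has a finite left basis $\zeta_0,\dots,\zeta_r$. The bimodules $E^j$ increase with $j$, and $E^j$ is spanned on the left by the words of length $j$ in the $\zeta_i$. It suffices to prove that $E^j=E^{j-1}$ for some $j\ge2$. For then the ring generated by $E$ is a domain of finite dimension over $k$, hence a division ring.

\medskip
\emph{Extension of scalars.} For a ring $A$, let $A[t]$ be the polynomial ring in central variables $t_i$, $i\in\Z$. Let $\lambda$ be the $A$-automorphism $t_i\mapsto t_{i+1}$, and put $A'=A[t][T;\lambda]$. If $A$ is a division ring, then $A'$ is an Ore domain. Put
$$
\widetilde Q=\Frac(Q'),\qquad \widetilde D=\Frac(D')\subset\widetilde Q,\qquad \widetilde R=\sum\nolimits_{i\ge0}\widetilde Dx^i.
$$
The $x^i$ are independent over $D'$, hence over $\widetilde D$. Let $\sigma$ and $\delta$ act on $D'$ through the coefficients. For a non-zero $a\in D'$ we have
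$$
xa=\sigma(a)x+\delta(a),\qquad xa^{-1}=\sigma(a)^{-1}\left(x-\delta(a)a^{-1}\right).
$$
So $x\widetilde D\subset\widetilde Dx+\widetilde D$, and $\widetilde R$ is a skew polynomial ring over $\widetilde D$, with quotient ring $\widetilde Q$.

Lemma \ref{gauss} gives a valuation ring $\widetilde B$ of $\widetilde Q$, with $\widetilde B\cap Q'=B'$ and residue ring $\Frac(k_B')$. Let $\widetilde\kappa\subset\widetilde\Delta$ be the rings attached to $\widetilde R$ and $\widetilde B$. By Theorem \ref{units}, $\widetilde\kappa$ is a division ring. It contains $\kappa$, $T$ and all the $t_i$. Therefore,
$$
z=(1-PT)^{-1}\in\widetilde\Delta,\qquad\mbox{where }P=\zeta_0+\zeta_1t_0+\cdots+\zeta_rt_0^r.
$$

\medskip
\emph{A recurrence.} Lift $z$ to $a^{-1}f\in\widetilde R\cap\widetilde B$, with $a\in D'$ and $f\in R'$. After scaling $a$ and $f$ by an element of $D^*$, we may assume that $a\in V'$ has non-zero reduction $p\in k'$. Then $f\in\widetilde B\cap Q'=B'$, and its reduction $\bar f\in k_B'$ satisfies $\bar f\,(1-PT)=p$. In skew power series in $T$, this reads
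$$
\bar f=p\sum\nolimits_{j\ge0}P_jT^j,\qquad P_j=P\,\lambda(P)\cdots\lambda^{j-1}(P).
$$
The coefficients of $P_j$, as a polynomial in the $t_i$, are precisely the words of length $j$ in $\zeta_0,\dots,\zeta_r$.

Write $p=\sum_{i\ge h}p_iT^i$, with $p_i\in k[t]$ and $p_h\neq0$. For large $j$, the coefficient of $T^{j+h}$ in $\bar f$ vanishes, so that
$$
p_h\,\lambda^h(P_j)=-\sum\nolimits_{i>h}p_i\,\lambda^i(P_{j+h-i})\in E^{j-1}[t].
$$
Now $(k_B/E^{j-1})[t]$ is a free module over the domain $k[t]$, so it has no torsion. Hence all coefficients of $P_j$ lie in $E^{j-1}$, and $E^j=E^{j-1}$.
\end{proof}

\subsection{The ruled residue theorem}

\begin{theorem}\label{ruled}
Suppose that $\sigma$ is onto. Then exactly one of the following holds.
\begin{enumerate}
\item $e=\infty$, and $k_B=\kappa$ is locally finite over $k$.
\item $e<\infty$, and $k_B=\kappa(\xi;\tau,\partial)$, where $[\kappa:k]\le n<\infty$ and $\tau$ is an automorphism.
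\end{enumerate}
For arbitrary $\sigma$, we still have $k_B=\Frac(\Delta)$ if $e<\infty$ or $n=\infty$.
\end{theorem}

\begin{proof}
We compute in $\gr(Q)$, and we begin with the last assertion. Each element of $k_B^*$ is of the form $\alpha^{-1}\beta$, with $\alpha,\beta\in\G(w',B)$ non-zero. If $n=\infty$, then $\alpha$ is a unit and $\alpha^{-1}\beta\in\Delta$. Let $e<\infty$. The expansion of $\alpha$ shows that $w'\simeq w_i$ for some $i$. For $je>i$, the product $\pi_{w_{je-1}}\cdots\pi_{w_i}$ has source $w_i$ and target $w_{je}\simeq B$. So there is a non-zero $\epsilon\in\G(B,w')$, and $\alpha^{-1}\beta=(\epsilon\alpha)^{-1}(\epsilon\beta)\in\Frac(\Delta)$.

Now let $\sigma$ be onto. Each element of $B^*$ is a right fraction $fg^{-1}$ with $f,g\in R$. Put $w'=g^{-1}B$. The residue of $fg^{-1}$ is $\alpha\beta^{-1}$, where $\alpha=\ini_{w'}(f)$ and $\beta=\ini_{w'}(g)$ lie in $\G(B,w')$. By Proposition \ref{division}, $\G\alpha+\G\beta=\G\gamma$ for some $\gamma\in\G(w'',w')$. Write $\alpha=\alpha_1\gamma$ and $\beta=\beta_1\gamma$. Since $\gamma\in\G\alpha+\G\beta$, there is a non-zero $\epsilon\in\G(w'',B)$. Then
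$$
\alpha\beta^{-1}=(\alpha_1\epsilon)(\beta_1\epsilon)^{-1},\qquad\alpha_1\epsilon,\ \beta_1\epsilon\in\Delta.
$$
Thus every element of $k_B$ is a right fraction of elements of $\Delta$, and Theorem \ref{Delta} gives the form of $k_B$.

It remains to see that $\tau$ is onto in case (2). For $c\in\kappa^*$, write $\xi^{-1}c\,\xi=ab^{-1}$ with $a,b\in\Delta$. Then $c\,\xi b=\xi a$. If $a_*,b_*\in\kappa^*$ are the leading coefficients of $a$ and $b$, we get $c=\tau(a_*b_*^{-1})$.
\end{proof}

If $\sigma$ is not onto, $k_B$ can be larger than $\Frac(\Delta)$. For the $x$-adic valuation on $D(x;\sigma)$ we have $\Delta=D$, and the residue of $x^{-1}ax$ lies in $D$ only if $a\in\sigma(D)$.

Theorem \ref{structure} determines $k_B$ in this situation too. If $w_i\simeq w_j$ for some $i<j$, then the conjugate of $B$ given by $w_i$ has finite $e$, so $k_B$ is again a skew function field. Otherwise, every homogeneous element of $\M_B$ is a monomial $c\,\Pi_i$, with $i$ determined by its target. Then $k_B$ is the union of the division rings $\Pi_i^{-1}\G(w_i,w_i)\Pi_i$.

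\section{The set of key polynomials and unique factorization}

Following \cite{N1}, we attach to a non-zero $f\in R$ its \emph{residual ideal}
$$
\RR(f)=\G\ini(f)\cap\Delta.
$$
It is a left ideal of $\Delta$. Let $\Max(\Delta)$ be the set of maximal left ideals of $\Delta$.

\begin{theorem}\label{Max}
If $\KP(B)\neq\emptyset$, then $\RR$ induces a bijection $\KP(B)/\!\sim\ \to\Max(\Delta)$.
\end{theorem}

\begin{proof}
The zero submodule of $\M_B$ is not maximal, since $n<\infty$. By Lemma \ref{classes}, we must show that $I\mapsto I\cap\Delta=1_BI$ is a bijection from the maximal submodules of $\M_B$ onto $\Max(\Delta)$.

This map preserves sums, and $I$ is proper if and only if $1_BI$ is proper. Also, $1_B\G\mathfrak a=\mathfrak a$ for every left ideal $\mathfrak a$ of $\Delta$.

If $I$ is maximal and $\mathfrak a\supset1_BI$ is proper, then $I+\G\mathfrak a$ is proper, so that $\mathfrak a=1_BI$. Thus $1_BI$ is maximal. If $I,I'$ are maximal and $1_BI=1_BI'$, then $I+I'$ is proper, so that $I=I'$. Finally, if $\mathfrak a$ is maximal, any maximal submodule containing $\G\mathfrak a$ is mapped to $\mathfrak a$.
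\end{proof}

\begin{proposition}\label{charKP}
Suppose $\KP(B)\neq\emptyset$. A monic $\chi\in R$ belongs to $\KP(B)$ exactly in the following cases.
\begin{enumerate}
\item[(a)] $\deg\chi=n$ and $\chi\sim\phi$.
\item[(b)] $e<\infty$, and there are a unit $u$ and a monic irreducible $\psi\in\kappa[y;\tau,\partial]$, $\psi\neq y$, such that $\ini(\chi)=u\,\psi(\xi)$ and $\deg\chi=N_e\deg\psi$.
\end{enumerate}
In case {\rm(b)}, $\RR(\chi)=\Delta\psi(\xi)$, and every such $\psi$ occurs.
\end{proposition}

\begin{proof}
Case (a) describes the class of $\phi$ in $\KP(B)$. If $e=\infty$, this is the only class, by Theorems \ref{Delta} and \ref{Max}.

Let $e<\infty$. The maximal left ideals of $\Delta$ are the pairwise different ideals $\Delta\psi(\xi)$, with $\psi$ monic and irreducible. Since $\xi\in\G\pi$, we have $\RR(\phi)=\Delta\xi$.

Let $\psi\neq y$, and let $I=\G\alpha$ be the maximal submodule with $I\cap\Delta=\Delta\psi(\xi)$. As $I\neq\G\pi$, the coefficient $c_0$ in the expansion of $\alpha$ is not zero. Then $c_0^{-1}\alpha\in I\cap\Delta$, so that $I=\G\psi(\xi)$. By Theorem \ref{structure}(1) and (\ref{periodic}), the minimal generators of $I$ have degree $N_{e\deg\psi}=N_e\deg\psi$. So (b) describes the key polynomials attached to $I$.
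\end{proof}

\begin{corollary}\label{factor}
For every non-zero $f\in R$ there are polynomials $a,\chi_1,\dots,\chi_r$ such that, with $z_0=B$ and $z_j=\chi_jz_{j-1}$,
$$
f\sim a\,\chi_r\cdots\chi_1,\qquad \chi_j\in\KP(z_{j-1}),\qquad\deg a<n(z_r).
$$
The number $r$ is determined by $f$. So are the simple modules $\M_{z_{j-1}}/\G\ini_{z_{j-1}}(\chi_j)$, up to order and isomorphism.
\end{corollary}

\begin{proof}
By Lemma \ref{classes}, a non-zero homogeneous non-unit $\alpha\in\M_z$ is of the form $\alpha'\ini_z(\chi)$ with $\chi\in\KP(z)$, and then $s(\alpha')<s(\alpha)$. This gives existence, by induction and Theorem \ref{units}. The modules in the statement are the composition factors of $\M_B/\G\ini(f)$.
\end{proof}

\section{Invariant valuations}

\subsection{The graded ring}

Suppose that $B$ is invariant. Then $W=Q^*/B^*$ is an ordered group $\Gamma$, which we write additively although it need not be abelian. The map $\mu(q)=qB$ is a valuation. Let $v$ be its restriction to $D$, with value group $\Gamma_v$. Let $\G_v\subset\G_\mu$ be the usual $\Gamma$-graded rings of $D$ and $R$.

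Since $fw=\mu(f)+w$, the group $\G(w',w)$ is the piece of $\G_\mu$ of grade $w'-w$, and this identification respects products and degrees. So units, key polynomials and the number $n$ do not depend on $w$. We write $\KP(\mu)=\KP(B)$, and we take $\phi_w=\phi$ for all $w$.

Let $\F(m)\subset\G_\mu$ be the span of the initial terms of degree less than $m$. By (\ref{sum}), initial terms which are independent over $\G_v$ lift to polynomials which are independent over $D$. So $\F(m)$ has dimension at most $m$ over the graded division ring $\G_v$.

\begin{theorem}\label{invariant}
Let $\phi$ be a key polynomial for $\mu$ of minimal degree $n$, and let $\pi=\ini(\phi)$. Then $\U_\mu=\F(n)$ is a graded division ring containing all homogeneous units of $\G_\mu$, and
$$
\G_\mu=\U_\mu[\pi;\sigma',\delta'],\qquad [\U_\mu:\G_v]\le n,
$$
for an endomorphism $\sigma'$ and a $\sigma'$-derivation $\delta'$ of $\U_\mu$. The number $e$ is the least $i>0$, if there is one, such that $i\mu(\phi)$ is the grade of a unit. In this case $N_e=en$.
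\end{theorem}

\begin{proof}
This restates Theorems \ref{units} and \ref{structure}, with $w_i=i\mu(\phi)$ and $\Pi_i=\pi^i$.
\end{proof}

For $R=K[x]$ commutative, all the twists are trivial. Then Theorems \ref{Delta}, \ref{ruled} and \ref{Max}, Proposition \ref{charKP} and Corollary \ref{factor} give back Theorems 4.5, 4.6, 6.7, 6.8 and Proposition 6.3 of \cite{N1}.

\subsection{Absence of key polynomials}

The next result extends \cite[Thm.~4.4]{N1}. The treatment of condition (5) is taken from there.

\begin{theorem}\label{empty}
For an invariant valuation $\mu$ on $Q$, the following are equivalent.
\begin{enumerate}
\item $\KP(\mu)=\emptyset$.
\item $\G_\mu$ is a graded division ring.
\item $\G_\mu$ is the union of a chain of graded subrings of finite dimension over $\G_v$.
\item $k_B$ is left algebraic over $k$, and for every non-zero $f\in R$ some positive multiple of $\mu(f)$ lies in $\Gamma_v$.
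\end{enumerate}
If $\Gamma$ is abelian, they are also equivalent to:
\begin{enumerate}
\item[(5)] The quotients $\mu(f)/\deg f$, for $f$ monic and non-constant, have no maximum in $\Gamma\otimes\QQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both (1) and (2) say that $n=\infty$.

(2)$\Rightarrow$(3). We have $\F(1)=\G_v$. Suppose that $\KK=\F(m)\neq\G_\mu$ is a graded division subring. After increasing $m$ without changing $\KK$, we find $g$ of degree $m$ with $\gamma=\ini(g)\notin\KK$. If $1,\gamma,\dots,\gamma^{d-1}$ are independent over $\KK$, then (\ref{sum}), applied to expansions $\sum f_ig^i$ with $\deg f_i<m$, shows that
$$
\F(dm)=\bigoplus\nolimits_{i<d}\KK\gamma^i.
$$
This independence holds for $d=2$. It cannot hold for all $d$, since $\gamma$ is a unit. For the largest such $d$ we have $\gamma^d\in\F(dm)$. Also, $\gamma\KK\subset\F(2m)=\KK+\KK\gamma$. So $\F(dm)$ is a subring. It has finite dimension over $\G_v$ and no homogeneous zero divisors, so it is a graded division ring. Repeating this step gives (3).

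(3)$\Rightarrow$(4). The subrings in (3) are graded division rings, as above. So $n=\infty$, and $k_B=\kappa$ is left algebraic by Theorems \ref{ruled} and \ref{locfin}. A homogeneous relation over $\G_v$ between the powers of $\ini(f)$ gives $(j-i)\mu(f)\in\Gamma_v$ for some $i<j$.

(4)$\Rightarrow$(1). If $\phi$ exists, then (4) gives $e<\infty$. But then $\xi$ is not left algebraic.

Now let $\Gamma$ be abelian, and let $f$ be monic of degree $d>0$. If $\phi$ exists, the $\phi$-expansion of $f^n$ has leading term $\phi^d$. By Theorem \ref{invariant} and (\ref{sum}), $n\mu(f)\le d\mu(\phi)$, so $\phi$ attains the maximum. If instead (3) holds, a monic homogeneous relation for $\ini(f)$ lifts to a polynomial $g=f^j+\sum_{i<j}a_if^i$, with $a_i\in D$ and $\mu(g)>j\mu(f)$. So $f$ does not attain the maximum.
\end{proof}

\subsection{A counterexample without invariance}

For a general valuation ring, no finiteness condition like (3) excludes key polynomials. Moreover, the sequence $(w_i)$ of Theorem \ref{structure} may stop after a positive number of steps.

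\begin{proposition}\label{example}
There are a differential field $(K,\delta)$ and a valuation ring $B$ of $K(x;\delta)$ such that every non-zero $f\in K[x;\delta]$ satisfies $f\sim_Ba$ or $f\sim_Bax$ for some $a\in K^*$, while
$$
x\in\KP(B),\qquad\KP(xB)=\emptyset.
$$
\end{proposition}

The construction uses repeated logarithmic changes of the derivation, as in the theory of Newton polynomials of \cite{ADH}.

\begin{proof}
Consider the germs at $+\infty$ of $\ell_0=t$ and $\ell_{m+1}=\log\ell_m$. Put $K_m=\QQ(\ell_0,\dots,\ell_{m-1})$, $K=\bigcup K_m$ and $\delta=d/dt$. The bounded germs form a valuation ring $V$ of $K$, whose maximal ideal $\m$ consists of the germs tending to $0$. Each non-zero element of $K_m$ is asymptotic to a constant times a Laurent monomial in $\ell_0,\dots,\ell_{m-1}$. So $(\m\cap K_m)\,\ell_m^j\subset\m$ for all $j$.

The element $x_m=\ell_0\cdots\ell_{m-1}x$ induces the derivation $d/d\ell_m$, which maps $V$ into $\m$ by l'H\^opital's rule. Let $B_m$, with maximal ideal $J_m$, be the valuation ring given by Lemma \ref{gauss} for the basis $(x_m^i)_{i\ge0}$. Fix a non-principal ultrafilter on the indices $m$. The elements lying in almost all $B_m$ form a valuation ring $B$. Its maximal ideal $J$ consists of the elements lying in almost all $J_m$.

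Let $f\neq0$. For large $m$ we may write $f=\sum a_ix_m^i$ with $a_i\in K_m$. Let $d=d_m$ be the least index for which $a_dV$ is largest. Since $x_{m+1}=\ell_mx_m$ and $x_m\ell_m=\ell_mx_m+1$, we have
$$
x_m^i=\ell_m^{-i}\,x_{m+1}(x_{m+1}-1)\cdots(x_{m+1}-i+1).
$$
For $i\neq d$ we have $a_i\ell_m^{-i}\in a_d\ell_m^{-d}\,\m$. Therefore,
\begin{equation}\label{newton}
f\in a_d\ell_m^{-d}\left(x_{m+1}(x_{m+1}-1)\cdots(x_{m+1}-d+1)+\m[x_{m+1}]\right).
\end{equation}
In particular, $d_{m+1}=\min\{d,1\}$. So, after increasing $m$, we may assume $d\le1$. Put $h=a_dx_m^d$, and write $h=c_jx_j^d$ with $c_j\in K$ for $j>m$. By (\ref{newton}) and induction, $f-h\in c_j\m[x_j]$. Thus $h^{-1}f\in1+J_j$ for all $j>m$. Hence $f\sim_Bh$, and $h$ is of the form $a$ or $ax$.

A relation $fx\sim_Ba$ is impossible, because $a^{-1}fx-1$ has constant term $-1$ in each basis $(x_j^i)_{i\ge0}$. So $\ini_B(x)$ is not a unit, and $x\in\KP(B)$. For the same reason, every $f\neq0$ satisfies $fx\sim_Bax$ for some $a\in K^*$. This says that $f\sim_{xB}a$. Hence $n(xB)=\infty$.
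\end{proof}

\section{Applications to skew function fields}

In this section, all rings are algebras over a field $F$, and all the endomorphisms $\sigma_i$ are automorphisms. A field extension of $F$ is \emph{ruled} if it is of the form $L(t)$, with $F\subset L$ and $t$ transcendental over $L$.

If $k_B$ is commutative in Theorem \ref{ruled}, then $\tau$ is the identity and $\partial=0$. So $k_B$ is algebraic over $k$, or it is a rational function field over a finite extension of $k$.

\subsection{Prime divisors}

\begin{corollary}
Let $Q_0=F$ and $Q_i=Q_{i-1}(x_i;\sigma_i,\delta_i)$ for $1\le i\le r$. Let $\nu$ be a valuation on $Q_r$ with value group $\Z$, trivial on $F$, whose residue ring $L$ is commutative. Then $\trdeg(L/F)\le r-1$. If equality holds, then $L/F$ is finitely generated, and it is ruled unless $\nu$ is trivial on $Q_{r-1}$.
\end{corollary}

\begin{proof}
Let $L_i$ be the residue field of $Q_i$, and let $j$ be the first index such that $\nu$ is non-trivial on $Q_j$. Consider the ring $\Delta$ attached to $Q_{j-1}[x_j;\sigma_j,\delta_j]$. It equals $Q_{j-1}$ if $\nu(x_j)<0$, and otherwise it is a proper quotient of this skew polynomial ring. So $L_j/L_{j-1}$ is finite, by Theorem \ref{ruled}.

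Each of the other $r-1$ steps $L_i/L_{i-1}$ has transcendence degree at most one. In the case of equality, all of them fall under Theorem \ref{ruled}(2).
\end{proof}

For the $m$-th Weyl skew field with $m\ge2$, we have $r=2m$, and $Q_{r-1}$ is not commutative. Hence every such residue field of transcendence degree $2m-1$ is ruled.

\subsection{The isomorphism problem}

Nagata applied the ruled residue theorem to the cancellation problem for fields \cite{Nag}, and Artin used prime divisors to distinguish function skew fields of noncommutative surfaces \cite{Art}. Theorem \ref{ruled} allows us to combine the two ideas in every dimension.

\begin{theorem}\label{iso}
For $i=1,2$, let $K_i/F$ be a finitely generated field extension. Let $Q_i$ be either $K_i(x_i;\sigma_i)$ with $\sigma_i\neq\mathrm{id}$, or $K_i(x_i;\delta_i)$ with $\delta_i\neq0$. Suppose that $K_1$ is not ruled.

Then $Q_1$ and $Q_2$ are $F$-isomorphic if and only if they are of the same type, and some $F$-isomorphism $K_1\to K_2$ carries $\sigma_1$ to $\sigma_2^{\pm1}$, respectively $\delta_1$ to an element of $K_2^*\delta_2$.
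\end{theorem}

\begin{proof}
The condition is sufficient, since we may replace $x_2$ by $x_2^{-1}$, respectively by $cx_2$ with $c\in K_2^*$.

Conversely, identify $Q_1$ with $Q_2$. The valuation $\nu_i=-\deg_{x_i}$ has value group $\Z$ and residue field $K_i$. Put $d_i=\trdeg(K_i/F)$.

Suppose that $\nu_1$ is not trivial on $K_2$. Then the residue field of $K_2$ has transcendence degree at most $d_2-1$. Theorem \ref{ruled} gives $d_1\le d_2$, with equality only if $K_1$ is ruled.

Suppose that $\nu_1$ is trivial on $K_2$. If $\nu_1(x_2)\ge0$, then all commutators $[x_2,a]$ with $a\in K_2$ have positive value, because the residue field is commutative. This is impossible for a non-zero derivation. For an automorphism it gives $\nu_1(x_2)>0$, and we replace $(x_2,\sigma_2)$ by $(x_2^{-1},\sigma_2^{-1})$. So we may assume $\nu_1(x_2)<0$. Then $\nu_1=\nu_2$ and $d_1=d_2$.

In both cases $d_1\le d_2$, and by symmetry $d_1=d_2$. As $K_1$ is not ruled, we are in the second case. Let $B$ be the ring of $\nu_1=\nu_2$, and identify $K_1$ with $K_2$ through $B/J$. We have $x_2=ux_1$ with $u\in B^*$. So conjugation by $x_1$ and conjugation by $x_2$ induce the same automorphism of $B/J$. It is $\sigma_i$ for the first type, and the identity for the second. Hence the types agree, and the first type is settled.

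For the second type, $[x_i,\,\cdot\,]$ preserves $B$ and $J=Bx_i^{-1}$, and it induces $\delta_i$ on $B/J$. The ring $B/J^2$ is generated by $K_1$ and $x_1^{-1}$. It is commutative, since $[x_1^{-1},a]=-x_1^{-1}\delta_1(a)x_1^{-1}$ for $a\in K_1$. So, for $b\in B$,
$$
[x_2,b]=u[x_1,b]+[u,b]x_1\equiv u[x_1,b]\pmod J.
$$
Thus $\delta_2=\bar u\,\delta_1$, where $\bar u$ is the residue of $u$.
\end{proof}

The conclusion of Theorem \ref{iso} fails for every ruled field $K_1=L(t)$. Indeed, let $\sigma$ be the $L$-automorphism $t\mapsto t+1$. In $L(t)(x;\sigma)$ we have $tx-xt=-x$, so this division ring is also $L(x)(t;-x\,d/dx)$, which is of the other type.

\end{document}
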